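\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\ckO}{\check{\mathcal O}}
\newcommand{\sC}{\mathscr C}
\newcommand{\sH}{\mathscr H}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfW}{\mathsf W}
\newcommand{\sfH}{\mathsf H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\br}{\mathbf r}
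\newcommand{\wtC}{\widetilde C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\PBP}{PBP}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Unip}{Unip}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Counting irreducible representations]{Counting irreducible representations of real reductive groups: a proof by projective resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E46, 22E47}
\keywords{Coherent continuation, Harish-Chandra bimodule, associated variety, special unipotent representation, painted bipartition}

\begin{abstract}
Let $G$ be a real reductive group in Harish-Chandra's class. Barbasch, Ma, Sun and Zhu bounded the number of irreducible representations of $G$ with prescribed infinitesimal character, and with complex associated variety inside a prescribed set, by a sum of multiplicities in the coherent continuation representation. They showed that the bound is attained under restrictions on $G$ and on the integral Weyl group. We give a short proof that it is always attained, by tensoring a representation with a projective resolution of a Harish-Chandra bimodule. We also rederive their count of special unipotent representations of orthogonal, symplectic and metaplectic groups in good parity, with one determinant replacing their combinatorics of descent.
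\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and goals}
The special unipotent representations of a real reductive group $G$, as defined by Barbasch and Vogan \cite{BV85}, are singled out by a condition on their annihilators. To classify them one first wants to know how many there are. The idea of reading such numbers off the coherent continuation representation goes back to \cite{BVW}.

Barbasch, Ma, Sun and Zhu turned this idea into a general counting theorem \cite[Theorem 2.1]{BMSZ}. It is an inequality for every $G$ in Harish-Chandra's class. They proved equality when $G$ is linear or metaplectic and the integral Weyl group has no factor of type $F_4$, $E_6$, $E_7$ or $E_8$. Their inequality rests on Casian's embedding of Grothendieck groups \cite{Cas}. Their equality rests on a statement about Harish-Chandra cells, which they derive from $\tau$-invariants of Weyl group representations \cite{FJMN}, edge transport theorems such as \cite{Gar}, and Vogan duality \cite{V4}. (The statement about cells is asserted for linear groups in \cite[p.~213]{Mc}, by an argument that \cite{BMSZ} considers inadequate.) We know of no other proof. Later work such as \cite{Wa,Yu} uses the results of \cite{BMSZ}, and \cite{Yu} obtains the counts for exceptional groups by computer.

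This paper has two goals.
\begin{enumerate}
\item[(a)] The main one is a short proof of the counting theorem, with equality for every $G$ and every infinitesimal character (Theorem \ref{thm:main}).
\item[(b)] The second is a shorter route from there to the explicit count for classical groups \cite[Theorem 2.27]{BMSZ} (Theorem \ref{thm:classical}).
\end{enumerate}
No result of \cite{BMSZ} is used. The theorem on reduction to good parity by parabolic induction \cite[Theorem 2.20]{BMSZ} is a separate statement, which we neither use nor reprove.

\subsection{Approach}
The Weyl group representations allowed by a support condition define a central idempotent of the group algebra. We must show that it projects onto the span of the representations of $G$ that satisfy the condition. For highest weight modules this is classical. The proof in \cite{BMSZ} maps representations of $G$ to highest weight modules, and we go the other way. By a theorem of Bernstein and Gelfand \cite{BG}, a highest weight module $L$ corresponds to a bimodule. Tensoring a projective resolution of that bimodule with a representation of $G$ gives a complex whose homology is killed by $\Ann L$. This observation and a companion vanishing statement give the equality directly. Harish-Chandra cells, $\tau$-invariants and Vogan duality do not enter.

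These tools are well known. Derived tensor products of Harish-Chandra bimodules, and their support filtrations, are studied for symplectic resolutions in \cite{BLPW}. They are related to two-sided cells in \cite{LO,BL}. The vanishing statement is of a kind that is standard for projective functors and cell $2$-representations \cite{BG,MM}. Our contribution is to see that they suffice for the counting theorem.

For classical groups we follow \cite{BMSZ,Mc} up to a sum over a left cell. That the terms of this sum are equal is proved in \cite[Section 10]{BMSZ} by shape shifting, descent and generating functions. We observe that each term is a determinant and expand it along one column. This last step is a variant of the evaluation of minors of Green's matrices by Gantmacher and Krein \cite{GK}.

\subsection{Organization}
Section \ref{sec:main} states the results. Sections \ref{sec:gen} and \ref{sec:count} contain the whole proof of Theorem \ref{thm:main}. Section \ref{sec:BCD} passes to painted bipartitions, and Section \ref{sec:comb} completes the proof of Theorem \ref{thm:classical}.

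\section{The main results}\label{sec:main}

\subsection{Lie algebra notation}
Let $\g$ be a complex reductive Lie algebra, with enveloping algebra $U$ and inner automorphism group $\Ad(\g)$. Fix a Cartan subalgebra $\h$ inside a Borel subalgebra. Write $W$ for the Weyl group, $Q$ for the root lattice, $\Delta^+$ for the set of positive roots, and $\rho$ for their half sum. Elements of $\h^*$ label infinitesimal characters through the Harish-Chandra isomorphism. Fix $\nu\in\h^*$ and put $\Lambda=\nu+Q$. The stabilizer $W(\Lambda)$ of $\Lambda$ is the integral Weyl group. It contains the stabilizer $W_\mu$ of every $\mu\in\Lambda$.

Let $\sfS$ be an $\Ad(\g)$-stable closed subset of the nilpotent cone in $\g^*$. We say that a $\g$-module $M$ is \emph{supported in $\sfS$} if the associated variety $\AV(\Ann M)$ is contained in $\sfS$. This property passes to subquotients and extensions. It also passes to $F\otimes M$ for finite-dimensional $F$, since $U/\Ann(F\otimes M)$ embeds in the left module $\End(F)\otimes (U/\Ann M)$, whose associated variety is $\AV(\Ann M)$.

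The set $\Irr(W(\Lambda))$ is partitioned into double cells, which are Lusztig's families \cite[Theorem 5.25]{Lu}. A double cell $\cF$ has an $\mathbf a$-invariant and a unique special member $\sigma_0$. Let $\cO_\cF$ be the nilpotent orbit attached to $j_{W(\Lambda)}^W\sigma_0$ by the Springer correspondence, normalized so that the sign character of $W$ goes to $\{0\}$. Then $\dim\cO_\cF=2(\sharp\Delta^+-\mathbf a(\cF))$. Put
\[
\Irr_\sfS(W(\Lambda))=\bigcup_{\cO_\cF\subseteq\sfS}\cF .
\]

\subsection{Counting irreducible representations}
Let $G$ be a real reductive group in Harish-Chandra's class, with complexified Lie algebra $\g$ and maximal compact subgroup $K$. We identify Casselman--Wallach representations with $(\g,K)$-modules of finite length, and write $\cK(G)$ for their Grothendieck group. All Grothendieck groups have complex coefficients. Let $\Irr_{\nu,\sfS}(G)$ be the set of irreducible representations that have infinitesimal character $\nu$ and are supported in $\sfS$. The coherent continuation representation $\Coh_\Lambda(\cK(G))$ of $W(\Lambda)$ is recalled in Section \ref{sec:coh}. We write $[\sigma:V]$ for the multiplicity of $\sigma$ in $V$.

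\begin{thm}\label{thm:main}
For all $G$, $\nu$ and $\sfS$ as above,
\[
\sharp\Irr_{\nu,\sfS}(G)=\sum_{\sigma\in\Irr_\sfS(W(\Lambda))}[1_{W_\nu}:\sigma]\cdot[\sigma:\Coh_\Lambda(\cK(G))].
\]
\end{thm}

Let $I_\nu$ be the maximal ideal of $U$ with infinitesimal character $\nu$. Put
\[
\cL_\nu=\bigl(J_{W_\nu}^{W(\Lambda)}\sgn\bigr)\otimes\sgn,
\]
where Lusztig's $J$-induction is the part of the induced representation on which the $\mathbf a$-invariant is unchanged.

\begin{cor}\label{cor:max}
The number of irreducible representations of $G$ annihilated by $I_\nu$ is
\[
\dim\Hom_{W(\Lambda)}\bigl(\cL_\nu,\Coh_\Lambda(\cK(G))\bigr).
\]
\end{cor}

\begin{remark}
If all factors of $W(\Lambda)$ are classical or of type $G_2$, then $\cL_\nu$ is multiplicity free, and we recover the formula of \cite[Corollary 2.2]{BMSZ}. In general the multiplicities must be kept. For instance, the $16$-dimensional irreducible representation of $W(F_4)$ has $\mathbf a$-invariant $4$ and restricts to twice the regular representation of $W(B_2)$. It therefore occurs twice in $\cL_\nu$ when $W_\nu=W(B_2)$.
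\end{remark}

\subsection{Orthogonal and symplectic groups: the case of good parity}
Let $G$ be one of the following groups, of rank $n$. Let $\ckO$ be a nilpotent orbit in $\check\g$ of \emph{good parity}, meaning that all its row lengths have the parity shown. We assume $n\geq1$, as rank zero is trivial.
\[
\begin{array}{c|l|c|c|c|c|c}
\star&G&\check\g&\text{rows}&N&\text{symbols in }\imath&\text{symbols in }\jmath\\ \hline
B&\SO(p,q),\ p+q=2n+1&\mathfrak{sp}_{2n}&\text{even}&\text{odd}&\bullet,c&\bullet,s,r,d\\
C&\Sp_{2n}(\R)&\mathfrak{so}_{2n+1}&\text{odd}&\text{odd}&\bullet,r,c,d&\bullet,s\\
C^*&\Sp(\frac p2,\frac q2),\ p+q=2n&\mathfrak{so}_{2n+1}&\text{odd}&\text{odd}&\bullet&\bullet,s,r\\
D&\SO(p,q),\ p+q=2n&\mathfrak{so}_{2n}&\text{odd}&\text{even}&\bullet,s,r,c,d&\bullet\\
D^*&\SO^*(2n)&\mathfrak{so}_{2n}&\text{odd}&\text{even}&\bullet,s&\bullet,r\\
\wtC&\widetilde{\Sp}_{2n}(\R)&\mathfrak{sp}_{2n}&\text{even}&\text{even}&\bullet,s,c&\bullet,r,d
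\end{array}
\]
Take $\nu\in\h^*=\C^n$ to be half the neutral element of an $\mathfrak{sl}_2$-triple for $\ckO$, with nonnegative coordinates. Then $\Unip_{\ckO}(G)$ is the set of irreducible representations annihilated by $I_\nu$. In type $\wtC$ they are required to be genuine.

Let $\br_1\geq\dots\geq\br_N$ be the row lengths of $\ckO$. In types $B$ and $\wtC$ we append a zero if necessary, so that $N$ has the parity shown. Put
\[
k=\lfloor N/2\rfloor,\qquad l=N-k,\qquad z_i=\lfloor(\br_i+N-i)/2\rfloor .
\]
For $1\leq i<N$, call $(i,i+1)$ a \emph{$\star$-pair} if $i$ is odd in types $C,C^*,\wtC$, or even in types $B,D,D^*$. For a $\star$-pair we have $z_i-z_{i+1}=(\br_i-\br_{i+1})/2$, and for all other $i$ we have $z_i>z_{i+1}$. Let $\PP_\star(\ckO)$ be the set of $\star$-pairs with $\br_i>\br_{i+1}$.

Given $\wp\subseteq\PP_\star(\ckO)$, interchange $z_i$ and $z_{i+1}$ for each $(i,i+1)\in\wp$. Let $b_1>\dots>b_l$ be the resulting terms in positions congruent to $N$ modulo $2$, and let $a_1>\dots>a_k$ be the others. Define $\imath_\wp$ and $\jmath_\wp$ to be the Young diagrams with column lengths $a_i-k+i$ and $b_i-l+i$, respectively. Substitution shows that these are the diagrams of \cite[Section 8.3]{BMSZ}.

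A \emph{painted bipartition for $G$} of shape $(\imath,\jmath)$, where $|\imath|+|\jmath|=n$, is a filling of the two diagrams with the symbols allowed by the table, together with a sign $\pm1$ in type $B$. It must satisfy the following conditions.
\begin{itemize}
\item In each diagram, the boxes carrying any initial segment of the list $\bullet,s,r,c,d$ form a Young diagram.
\item No row contains two $s$'s or two $r$'s, and no column contains two $c$'s or two $d$'s.
\item The boxes carrying $\bullet$ are the same in the two diagrams.
\item In types $D$ and $C^*$, $p-q=2(\sharp r-\sharp s)$. In type $B$, $p-q$ is this number plus the sign.
\end{itemize}
Write $\PBP_G(\ckO,\wp)$ for the set of those of shape $(\imath_\wp,\jmath_\wp)$, and put $\PBP_G(\ckO)=\PBP_G(\ckO,\emptyset)$.

\begin{thm}\label{thm:classical}
With this notation,
\[
\sharp\Unip_{\ckO}(G)=\begin{cases}
\sharp\PBP_G(\ckO),&\text{if }\star\in\{C^*,D^*\};\\
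2^{\sharp\PP_\star(\ckO)}\cdot\sharp\PBP_G(\ckO),&\text{if }\star\in\{B,C,D,\wtC\}.
\end{cases}
\]
\end{thm}

\section{Generalities on coherent families}\label{sec:gen}

In this section and the next, $G$ is any group in Harish-Chandra's class.

\subsection{Coherent continuation representations}\label{sec:coh}
Let $\sC$ be the part of the Bernstein--Gelfand--Gelfand category consisting of the modules with weights in $\Lambda-\rho$. For $\mu\in\Lambda$, write $M(\mu)$ for the Verma module of highest weight $\mu-\rho$. Write $L(\mu)$ for its simple quotient and $P(\mu)$ for the projective cover of $L(\mu)$.

Let $\cK$ be either $\cK(G)$ or $\cK(\sC)$. It is the direct sum of the subspaces $\cK_\mu$ spanned by the irreducibles of each infinitesimal character. Tensor product makes it a module over the representation ring $\cR=\C[Q]^W$ of $\Ad(\g)$; for $G$ this uses $\Ad(G)\subseteq\Ad(\g)$. The irreducibles supported in $\sfS$ span an $\cR$-submodule $\cK_\sfS$. Put $\cK_{\mu,\sfS}=\cK_\mu\cap\cK_\sfS$.

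A \emph{coherent family} is a map $\Psi:\Lambda\to\cK$ such that $\Psi(\mu)\in\cK_\mu$ and
\[
F\cdot\Psi(\mu)=\sum_\beta m_\beta\Psi(\mu+\beta)\qquad\text{for all }\mu\in\Lambda\text{ and }F=\sum_\beta m_\beta e^\beta\in\cR .
\]
Coherent families form a representation $\Coh_\Lambda(\cK)$ of $W(\Lambda)$, with $(w\Psi)(\mu)=\Psi(w^{-1}\mu)$. Those with values in $\cK_\sfS$ form a subrepresentation $\Coh_\Lambda(\cK_\sfS)$.

Every element of $\cK_\mu$ is the value at $\mu$ of some coherent family. For $\sC$, use the families $\mu\mapsto M(w\mu)$ with $w\in W(\Lambda)$. For $G$ this is the theorem of Schmid and Zuckerman \cite{Sch,Zu}; see \cite[Theorem 7.2.7]{Vg}.

The next result is known, and is attributed to Vogan in \cite{BMSZ}. We include a direct proof.

\begin{prop}\label{prop:ev}
Let $\mu\in\Lambda$. A $W_\mu$-invariant coherent family $\Psi$ with $\Psi(\mu)\in\cK_\sfS$ takes all its values in $\cK_\sfS$. Evaluation at $\mu$ is an isomorphism
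\[
\Coh_\Lambda(\cK_\sfS)^{W_\mu}\longrightarrow\cK_{\mu,\sfS}.
\]
\end{prop}

\begin{proof}
Work in $\cK/\cK_\sfS$, so that $\Psi(\mu)=0$. For $\beta\in Q$, multiplication by $\sum_{y\in W}e^{y\beta}\in\cR$ gives
\begin{equation}\label{eq:orbit}
\sum_{y\in W}\Psi(\mu+y\beta)=0 .
\end{equation}
Call $\beta$ generic if $(w-y)\beta\neq\mu-w\mu$ for all $w\neq y$ in $W$. For generic $\beta$, an equation $\mu+y\beta=w(\mu+\beta)$ forces $w=y\in W_\mu$. The component of \eqref{eq:orbit} with infinitesimal character $\mu+\beta$ is therefore
\[
\sum_{y\in W_\mu}\Psi(y(\mu+\beta))=\sharp W_\mu\cdot\Psi(\mu+\beta).
\]
Thus $\Psi(\mu+\beta)=0$ for generic $\beta$.

Since $W$ is finite, the $\cR$-module $\C[Q]$ is generated by the $e^\beta$ with $\beta$ in some finite set. It is then also generated by any translate of that set. The nongeneric elements lie in finitely many proper affine subspaces of $\C\otimes Q$, so some translate consists of generic elements. The $\cR$-linear map $e^\beta\mapsto\Psi(\mu+\beta)$ kills these generators, and so it is zero. This proves the first assertion.

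The case $\sfS=\emptyset$ gives injectivity of evaluation. For surjectivity, take a coherent family with the required value at $\mu$, average it over $W_\mu$, and apply the first assertion.
\end{proof}

Fix a regular dominant $\lambda\in\Lambda$. Since $W_\lambda$ is trivial, evaluation identifies $\Coh_\Lambda(\cK)$ with $\cK_\lambda$, and $\Coh_\Lambda(\cK_\sfS)$ with $\cK_{\lambda,\sfS}$. We use this to let $W(\Lambda)$ act on $\cK_\lambda$.

\subsection{Highest weight modules and double cells}
The space $V=\cK_\lambda(\sC)$ has the basis $M(w\lambda)$, $w\in W(\Lambda)$. It is the regular representation, with $y\cdot M(w\lambda)=M(wy^{-1}\lambda)$. Give it the invariant bilinear form for which this basis is orthonormal. We recall two classical facts.

\begin{enumerate}
\item[(A)] Every object of $\sC$ has a finite projective resolution. By BGG reciprocity, the $P(w\lambda)$ and the $L(w\lambda)$ are dual bases of $V$. See \cite[Sections 3.11 and 6.9]{H}.
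\item[(B)] The double cells can be numbered $\cF_1,\dots,\cF_t$, and the $L(w\lambda)$ divided into sets $\mathcal D_1,\dots,\mathcal D_t$, with the following properties. The span $V_i$ of $\mathcal D_1\cup\dots\cup\mathcal D_i$ is a subrepresentation, all constituents of $V_i/V_{i-1}$ lie in $\cF_i$, and $\AV(\Ann L)=\overline{\cO_{\cF_i}}$ for $L\in\mathcal D_i$. See \cite[Section 5]{J80}, \cite[Section 2]{BV83} and \cite[Theorem 3.10]{J85}.
\end{enumerate}

Let $e_\sfS\in\C[W(\Lambda)]$ be the central idempotent that acts by $1$ on the members of $\Irr_\sfS(W(\Lambda))$ and by $0$ on the other irreducibles.

\begin{lem}\label{lem:O}
The space $e_\sfS V$ is spanned by those $L(w\lambda)$ that are supported in $\sfS$. The space $(1-e_\sfS)V$ is spanned by the $P(w\lambda)$ for the remaining $w$.
\end{lem}

\begin{proof}
Let $V'$ be the subrepresentation $\cK_{\lambda,\sfS}(\sC)$. By (B), the image of $V'\cap V_i$ in $V_i/V_{i-1}$ is everything if $\cO_{\cF_i}\subseteq\sfS$, and is zero otherwise. So all constituents of $V'$ lie in $\Irr_\sfS(W(\Lambda))$, and no constituent of $V/V'$ does. Hence $V'=e_\sfS V$.

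Representations of a Weyl group are self-dual, so $(1-e_\sfS)V$ is the orthogonal complement of $e_\sfS V$. The second assertion now follows from (A).
\end{proof}

\section{Counting irreducible representations}\label{sec:count}

\subsection{From highest weight modules to representations of $G$}
Let $U_\lambda$ be the quotient of $U$ by the ideal generated by the kernel of the infinitesimal character $\lambda$. Let $\sH$ be the category of finitely generated $(U,U_\lambda)$-bimodules on which the adjoint action of $\g$ integrates to an algebraic action of $\Ad(\g)$. As $\lambda$ is regular and dominant, the theorem of Bernstein and Gelfand \cite[Theorem 5.9]{BG} says that
\[
\sH\longrightarrow\sC,\qquad B\mapsto B\otimes_{U_\lambda}M(\lambda),
\]
is an equivalence of categories. It carries the sub-bimodule $IB$ to $I(B\otimes_{U_\lambda}M(\lambda))$ for each ideal $I$ of $U$. So the left annihilator of $B$ is the annihilator of the corresponding object of $\sC$.

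For a finite-dimensional $\Ad(\g)$-module $F$, the bimodule $F\otimes U_\lambda$ represents the exact functor $\Hom_{\Ad(\g)}(F,-)$. Every object of $\sH$ is a quotient of such a bimodule. The projective objects of $\sH$ are therefore the direct summands of the $F\otimes U_\lambda$. In particular they are projective as right $U_\lambda$-modules.

\begin{prop}\label{prop:key}
Let $X$ be an irreducible $(\g,K)$-module with infinitesimal character $\lambda$. There is an $\cR$-linear map $T_X:\cK(\sC)\to\cK(G)$ that preserves infinitesimal characters, sends $M(\lambda)$ to $X$, and has the following properties for all $\mu\in\Lambda$.
\begin{enumerate}
\item[(a)] $T_X(L(\mu))$ is a linear combination of irreducibles annihilated by $\Ann L(\mu)$.
\item[(b)] If $X$ is supported in $\sfS$ and $L(\mu)$ is not, then $T_X(P(\mu))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $B\in\sH$, make $B\otimes_{U_\lambda}X$ a $(\g,K)$-module by letting $\g$ act on the left of $B$ and $K$ act diagonally. Here $K$ acts on $B$ through $\Ad(\g)$. This is functorial in $B$ because $\Ad(\g)$ is connected. For $B=F\otimes U_\lambda$ we get $F\otimes X$, so the result has finite length.

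By (A), the $P(\mu)$ form a basis of $\cK(\sC)$. We may therefore define $T_X$ by
\[
T_X\bigl(B\otimes_{U_\lambda}M(\lambda)\bigr)=B\otimes_{U_\lambda}X\qquad\text{for projective }B\in\sH .
\]
Both sides commute with $B\mapsto F\otimes B$, so $T_X$ is $\cR$-linear. On both sides the center of $U$ acts through its left action on $B$, so $T_X$ preserves infinitesimal characters. Taking $B=U_\lambda$ gives $T_X(M(\lambda))=X$.

(a) Let $B$ correspond to $L(\mu)$, and let $B_\bullet\to B$ be a finite projective resolution in $\sH$. Then
\[
T_X(L(\mu))=\sum_i(-1)^iB_i\otimes_{U_\lambda}X=\sum_i(-1)^iH_i(B_\bullet\otimes_{U_\lambda}X).
\]
The complex $B_\bullet$ is also a projective resolution of $B$ as a right $U_\lambda$-module. Left multiplication by $z\in\Ann L(\mu)$ is an endomorphism of this resolution that lifts the zero map of $B$. It is therefore null-homotopic, and $z$ kills every $H_i(B_\bullet\otimes_{U_\lambda}X)$.

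(b) Let $B$ correspond to $P(\mu)$, and put $I=\Ann X$. The bimodule $B/BI$ is a direct summand of some $F\otimes(U/I)$, so it is supported in $\sfS$ as a left module. If it were nonzero, it would map onto the unique simple quotient of $B$. That quotient has left annihilator $\Ann L(\mu)$, so it is not supported in $\sfS$. Hence $B=BI$, and $B\otimes_{U_\lambda}X=0$.
\end{proof}

\subsection{The counting formula}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be as in Proposition \ref{prop:key}. Then $\mu\mapsto T_X(M(\mu))$ is a coherent family with value $X$ at $\lambda$. Hence
\[
x\cdot X=T_X(x\cdot M(\lambda))\qquad\text{for all }x\in\C[W(\Lambda)].
\]
Take $x=e_\sfS$. Lemma \ref{lem:O} and Proposition \ref{prop:key}(a) show that $e_\sfS X\in\cK_{\lambda,\sfS}(G)$. Now take $x=1-e_\sfS$. Lemma \ref{lem:O} and Proposition \ref{prop:key}(b) show that $e_\sfS X=X$ if $X$ is supported in $\sfS$. So $e_\sfS$ is a projection of $\cK_\lambda(G)$ onto $\cK_{\lambda,\sfS}(G)$. In other words,
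\[
\Coh_\Lambda(\cK_\sfS(G))=e_\sfS\Coh_\Lambda(\cK(G)).
\]
By Proposition \ref{prop:ev}, $\sharp\Irr_{\nu,\sfS}(G)$ is the dimension of the $W_\nu$-invariants in this space. That dimension is the sum in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
We may assume that $\nu$ is dominant. Then $I_\nu=\Ann L(\nu)$, and this ideal contains every primitive ideal with infinitesimal character $\nu$. A proper inclusion of primitive ideals lowers the dimension of the associated variety \cite[Korollar 3.6]{BK}. So the set to be counted is $\Irr_{\nu,\sfS}(G)$ with $\sfS=\AV(I_\nu)$. Put $Y=\Ind_{W_\nu}^{W(\Lambda)}1$. By Theorem \ref{thm:main}, it suffices to show that $e_\sfS Y\cong\cL_\nu$. We argue as for \cite[Corollary 5.30]{BV85}, using standard properties of the order on double cells \cite[Chapter 5]{Lu}, \cite{Ge}.

The representation $Y\otimes\sgn$ is the left ideal generated by the Kazhdan--Lusztig basis element of the longest element $w_\nu$ of $W_\nu$. Its constituents thus lie in the double cell of $w_\nu$, or in double cells strictly closer to $\sgn$. The $\mathbf a$-invariant is strictly monotone for this order and equals $\ell(w_\nu)$ at $w_\nu$. So the constituents of the first kind make up $J_{W_\nu}^{W(\Lambda)}\sgn$. Tensoring with $\sgn$ reverses the order. Consequently $\cL_\nu\neq0$ is the part of $Y$ in a single double cell $\cF$, and every other double cell $\cF'$ that meets $Y$ has $\dim\cO_{\cF'}>\dim\cO_\cF$.

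For any closed stable set $\sfS'$, Proposition \ref{prop:ev} and Lemma \ref{lem:O} give
\[
\dim\cK_{\nu,\sfS'}(\sC)=\dim(e_{\sfS'}V)^{W_\nu}=\dim e_{\sfS'}Y .
\]
The left side is nonzero exactly when $\sfS'\supseteq\sfS$. Taking $\sfS'=\overline{\cO_\cF}$ gives $\sfS\subseteq\overline{\cO_\cF}$, so only $\cF$ can contribute to $e_\sfS Y$. Taking $\sfS'=\sfS$ shows that it does contribute.
\end{proof}

If $G$ is metaplectic, all the maps above respect the splitting of $\cK(G)$ into its genuine and nongenuine parts. Both results therefore hold for each part separately.

\section{Special unipotent representations in type $BCD$: counting}\label{sec:BCD}

We return to the setting of Theorem \ref{thm:classical}. Write $\Coh$ for $\Coh_\Lambda(\cK(G))$, or for its genuine part in type $\wtC$.

Let $\sfW_n\supset\fS_n$ be the group of signed permutations, and $\sfW_n'$ its subgroup of type $D$. Then $W(\Lambda)$ is $\sfW_n$ for odd $N$ and $\sfW'_n$ for even $N$. Irreducible representations of $\sfW_n$ are labeled by pairs of Young diagrams. In our convention the trivial character is $(\text{row},\emptyset)$ and $\sgn$ is $(\emptyset,\text{column})$. The sign $\overline\sgn$ of the underlying permutation is $(\text{column},\emptyset)$.

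\subsection{The coherent continuation representations}
We use the formula of Barbasch and Vogan \cite[Proposition 2.4]{BVW}. A \emph{parameter} is a $G$-conjugacy class of triples $(H,\xi,\Gamma)$. Here $H$ is a Cartan subgroup, and $\xi$ is the identification of $\h^*$ with $\operatorname{Lie}(H)_\C^*$ given by a choice of Borel subalgebra. The last entry $\Gamma=(\Gamma_\mu)_{\mu\in\Lambda}$ is a family of characters of $H$, genuine in type $\wtC$, such that
\[
\mathrm d\Gamma_\mu=\xi\mu+\delta(\xi),\qquad\Gamma_{\mu+\beta}=\Gamma_\mu\otimes\xi\beta\quad(\beta\in Q).
\]
The shift $\delta(\xi)$ is half the sum of the positive imaginary roots, minus the sum of the compact ones among them. The cross action of $w\in W(\Lambda)$ replaces $\xi$ by $\xi w^{-1}$ and twists $\Gamma_\mu$ by the element
\[
\xi w^{-1}\mu-\xi\mu+\delta(\xi w^{-1})-\delta(\xi)
\]
of the root lattice. Via $\xi$, the stabilizer $W_\gamma$ of a parameter $\gamma$ lies in the real Weyl group $W_H$. Let $\sgn_{\rm im}$ be the character of $W_H$ given by the parity of the number of positive imaginary roots made negative. The formula is
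\begin{equation}\label{eq:BV}
\Coh\cong\bigoplus_\gamma\Ind_{W_\gamma}^{W(\Lambda)}\sgn_{\rm im},
\end{equation}
where $\gamma$ runs over representatives of the orbits of the cross action.

We recall the reason for \eqref{eq:BV}, to make clear that it does not require $G$ to be linear. The standard families $\Psi_\gamma$ form a basis of $\Coh$. The families $w\Psi_\gamma$ and $\Psi_{w\times\gamma}$ are induced from coherent continuations of discrete series that differ only in the positive system of imaginary roots. By the Hecht--Schmid identities \cite{Sch}, they agree modulo standard families on more split Cartan subgroups, up to one sign for each imaginary root that changes sides. Passing to the associated graded representation gives \eqref{eq:BV}.

\begin{prop}\label{prop:coh}
Let $\cM$ be the representation of $\sfW_n$ in which the multiplicity of each $(\imath,\jmath)$ is the number of painted bipartitions for $G$ of that shape. Then $\Coh\cong\cM|_{W(\Lambda)}$ if $\star\neq D^*$, and $\Ind_{\sfW'_n}^{\sfW_n}\Coh\cong\cM$ if $\star=D^*$.
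\end{prop}

\begin{proof}
A Cartan subgroup $H$ comes from an orthogonal decomposition of the standard representation. It is, or in type $\wtC$ it covers,
\[
(\C^\times)^t\times(\R^\times)^m\times(S^1)^{m'},\qquad 2t+m+m'=n,
\]
with $m=0$ in types $C^*$ and $D^*$. In types $B,D,C^*$, the circles act on $m_+$ positive and $m_-$ negative summands. Then $p-q$ equals $2(m_+-m_-)$, plus the sign of the remaining line in type $B$. These data classify the conjugacy classes of Cartan subgroups, and
\begin{equation}\label{eq:WH}
W_H=\sfH_t\times\sfW_m\times E,\qquad
E=\begin{cases}\sfW_{m_+}\times\sfW_{m_-}&\text{in types }B,D,C^*;\\ \fS_{m'}&\text{in types }C,\wtC,D^*.\end{cases}
\end{equation}
In type $D$ these two statements refer to $\mathrm O(p,q)$. The group $\sfH_t$ is the wreath product $(\Z/2\times\Z/2)\wr\fS_t$, in which each factor $\C^\times$ contributes one real and one imaginary reflection.

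On $\sfH_t$, the character $\sgn_{\rm im}$ restricts to the character $\eta$ that is $-1$ on the imaginary reflections and trivial on the real ones and on $\fS_t$. On $\sfW_m$ it is trivial. On $E$ it is $\overline\sgn$ in type $D$ and $\sgn$ otherwise.

Fix $H$ and $\xi$. The coordinates of $\xi\mu+\delta(\xi)$ on the circles are integers, or half-integers in type $\wtC$. The two coordinates on each $\C^\times$ differ by an integer. So this weight exponentiates to the connected factors, genuinely in type $\wtC$. The possible $\Gamma$ therefore correspond to the elements $\epsilon\in\{\pm1\}^m$, through
\[
\Gamma_\mu(-1\text{ in the }i\text{-th factor }\R^\times)=\epsilon_i\,(-1)^{\lfloor(\xi\mu)_i\rfloor}.
\]
In type $\wtC$ we first divide by a fixed genuine character of order at most four of the cover of $\mathrm{GL}_m(\R)$. Its restriction to the cover of $(\R^\times)^m$ is $W_H$-invariant, because the preimage of $-1$ is central in $\widetilde\Sp_2(\R)$.

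Imaginary roots are trivial on the factors $\R^\times$, so the cross action changes $\xi$ and leaves $\epsilon$ fixed. The group $W_H$ acts on $\epsilon$ through $\sfW_m$, with $\fS_m$ permuting the coordinates. Inverting the $i$-th factor $\R^\times$ replaces $(\xi\mu)_i$ by its negative. This changes $\epsilon_i$ exactly when $(\xi\mu)_i$ is a half-integer. The permutation representation $A_m$ of $\sfW_m$ on the set of all $\epsilon$ is thus
\[
A_m=\bigoplus_{i+j=m}\Ind_{\sfW_i\times\sfW_j}^{\sfW_m}1\quad\text{in types }C,D,\qquad
A_m=\Ind_{\fS_m}^{\sfW_m}1\quad\text{in types }B,\wtC,
\]
and $A_0=1$ in all types. By \eqref{eq:BV} and Mackey's formula, $H$ contributes to $\Coh$ the restriction to $W(\Lambda)$ of $\Ind_{W_H}^W(A_m\otimes\sgn_{\rm im})$.

In type $D$ we must pass from $\mathrm O(p,q)$ to $\SO(p,q)$. If the group \eqref{eq:WH} is not contained in $\sfW'_n$, then the class of $H$ stays a single class and $W_H$ becomes the intersection with $\sfW_n'$. Otherwise the class splits into two classes, exchanged by $\mathrm O(p,q)$. In both cases Mackey's formula shows that the total contribution is the restriction to $\sfW'_n$ of the representation induced from \eqref{eq:WH} to $\sfW_n$.

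It remains to identify $\cM$ with
\[
\bigoplus_H\Ind_{\sfH_t\times\sfW_m\times E}^{\sfW_n}\eta\otimes A_m\otimes\sgn_{\rm im}.
\]
We have $\Ind_{\sfH_t}^{\sfW_{2t}}\eta=\bigoplus_{|\sigma|=t}(\sigma,\sigma)$. This is clear for $t=1$ and follows in general from Cauchy's identity; see also \cite[p.~220]{Mc}. It accounts for the symbol $\bullet$. By Pieri's rule, the other factors add strips as follows.
\begin{itemize}
\item The trivial character of $\sfW_i$ adds a horizontal strip to $\imath$.
\item $\Ind_{\fS_m}^{\sfW_m}1$ adds a horizontal strip to each of $\imath$ and $\jmath$.
\item On $\sfW_{m_\pm}$, the character $\overline\sgn$ adds a vertical strip to $\imath$, and $\sgn$ adds one to $\jmath$.
\item $\Ind_{\fS_{m'}}^{\sfW_{m'}}\sgn$ adds a vertical strip to each of $\imath$ and $\jmath$.
\end{itemize}
The order in which the strips are added does not affect the multiplicities. Paint the vertical strips $s,r$ and the horizontal strips $c,d$, with $\sharp r=m_+$ and $\sharp s=m_-$ in types $B,D,C^*$. This gives exactly the table and the signature condition in Section \ref{sec:main}.
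\end{proof}

\subsection{The Lusztig left cells}
The following computation is that of \cite[Proposition 5.28]{BV85}, with type $\wtC$ included.

\begin{lem}\label{lem:cell}
With sums over $\wp\subseteq\PP_\star(\ckO)$, we have
\[
\Ind_{W(\Lambda)}^{\sfW_n}\cL_\nu\cong\bigoplus_\wp(\imath_\wp,\jmath_\wp)\quad\text{if }\star\neq D,D^*,\qquad
\cL_\nu\cong\bigoplus_\wp(\imath_\wp,\jmath_\wp)|_{\sfW'_n}\quad\text{if }\star=D,D^*.
\]
\end{lem}

\begin{proof}
The sequences $(b_i)$ and $(a_i)$ are the two rows of Lusztig's symbol for $(\imath,\jmath)\otimes\sgn=(\jmath^t,\imath^t)$. We use Lusztig's rule \cite[Sections 4.5 and 4.6]{Lu}: $J$-induction with the sign character of a factor $\fS_m$ adds $1$ to the $m$ largest entries of the symbol. If there is a tie, both choices occur. For groups of type $D$ the rule holds for symbols with ordered rows, after inducing to $\sfW_n$. (Indeed, by Pieri's rule ordinary induction adds $1$ to any $m$ entries. Up to a constant, the $\mathbf a$-invariant is the sum of the minima of all pairs of entries.)

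The stabilizer $W_\nu$ is $W_0\times\prod_{j\geq1}\fS_{n_j}$, where $n_j=\sharp\{i:\lfloor\br_i/2\rfloor\geq j\}$. The group $W_0$ is trivial if the rows are even. Otherwise it is the Weyl group of the $k$ zero coordinates of $\nu$. The symbol of its sign character is obtained by dealing the numbers $z_i-\lfloor\br_i/2\rfloor$ into two rows as for $\wp=\emptyset$. In types $D$ and $D^*$, induction from $\sfW'_k$ to $\sfW_k$ also produces this symbol with its rows exchanged.

Apply the rule for $j=1,2,\dots$ in turn. The $i$-th largest entry is raised $\lfloor\br_i/2\rfloor$ times, so it ends at $z_i$. A tie occurs at step $j$ exactly when $i=n_j$ begins a $\star$-pair and $j=\lfloor\br_{i+1}/2\rfloor+1$. This happens once for each member of $\PP_\star(\ckO)$, and the choice decides which row receives $z_i$. So we obtain each $(\imath_\wp,\jmath_\wp)$ once. In types $D$ and $D^*$ we also obtain each $(\jmath_\wp,\imath_\wp)$. There $a_1>b_1$, so these two pairs are distinct and have the same irreducible restriction to $\sfW'_n$.
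\end{proof}

\subsection{From coherent continuation to counting}
Corollary \ref{cor:max}, Proposition \ref{prop:coh}, Lemma \ref{lem:cell} and Frobenius reciprocity give
\begin{equation}\label{eq:sum}
\sharp\Unip_{\ckO}(G)=\sum_{\wp\subseteq\PP_\star(\ckO)}\sharp\PBP_G(\ckO,\wp).
\end{equation}
In type $D$, reciprocity also produces the terms $[(\jmath_\wp,\imath_\wp):\cM]$. These vanish. Indeed, a painting of that shape would have only $\bullet$ in its second diagram, which would force $\imath_\wp\subseteq\jmath_\wp$ and contradict $a_1>b_1$.

\section{Combinatorics of painted bipartitions}\label{sec:comb}

Theorem \ref{thm:classical} follows from \eqref{eq:sum} and the next proposition, whose proof occupies this section.

\begin{prop}\label{prop:comb}
\textup{(a)} In types $C^*$ and $D^*$, the set $\PBP_G(\ckO,\wp)$ is empty unless $\wp=\emptyset$.

\textup{(b)} In types $B,C,D,\wtC$, its cardinality does not depend on $\wp$.
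\end{prop}

Part (a) is immediate, as in \cite{BMSZ}. In type $C^*$ a painting requires $\imath\subseteq\jmath$, that is, $a_i<b_i$ for all $i\leq k$. This fails if $(2i-1,2i)\in\wp$. In type $D^*$, the $(i+1)$-st column of $\imath$ is no longer than the $i$-th column of $\bullet$'s, so $a_{i+1}<b_i$. This fails if $(2i,2i+1)\in\wp$.

\subsection{A determinant}
Let $u$ be an indeterminate. Define a function on $\frac12\Z$ by $h(m)=0$ for $m<0$, $h(0)=1$, and
\[
h(m)=(u^{1/2}+u^{-1/2})\,\frac{u^m-u^{-m}}{u^{1/2}-u^{-1/2}}\qquad(m>0).
\]
At $u=1$ the last expression is $4m$. Summing geometric series gives
\begin{equation}\label{eq:h}
\sum_{m=0,1,2,\dots}h(m)x^m=\frac{(1+x)^2}{(1-ux)(1-x/u)} .
\end{equation}

\begin{lem}\label{lem:det}
Let $v_1>v_2\geq v_3>v_4\geq\dots\geq v_{2m-1}>v_{2m}$ lie in $\frac12\Z$. Put $\alpha_1=v_1$ and $\beta_m=v_{2m}$. For $1\leq i<m$, let $\beta_i$ and $\alpha_{i+1}$ be $v_{2i}$ and $v_{2i+1}$, in either order. Then
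\[
\mathsf D(v_1,\dots,v_{2m})=\det\bigl(h(\alpha_i-\beta_j)\bigr)_{1\leq i,j\leq m}
\]
does not depend on the orders chosen.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Expand along the first column, in which only the first two entries can be nonzero. If $v_2=v_3$, there is no choice to make for the first pair, and we get
\[
h(v_1-v_2)\,\mathsf D(v_3,v_4,\dots)-\mathsf D(v_1,v_4,\dots).
\]
Suppose that $v_2>v_3$. The choice $\beta_1=v_2$ gives $h(v_1-v_2)\,\mathsf D(v_3,v_4,\dots)$. The choice $\beta_1=v_3$ gives
\[
h(v_1-v_3)\,\mathsf D(v_2,v_4,\dots)-h(v_2-v_3)\,\mathsf D(v_1,v_4,\dots).
\]
These two expressions are equal. This follows from linearity in the first row and the identity
\[
h(v_1-v_3)h(v_2-\beta)-h(v_2-v_3)h(v_1-\beta)=h(v_1-v_2)h(v_3-\beta)\qquad(\beta<v_3),
\]
which one checks by multiplying out. By induction, the smaller determinants do not depend on the remaining choices.
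\end{proof}

\subsection{Generating functions}
We now prove Proposition \ref{prop:comb}(b). Drop the signature condition, and let $Z_\wp$ be the sum of $u^{\sharp r-\sharp s}$ over all paintings of shape $(\imath_\wp,\jmath_\wp)$. In type $B$, multiply by $u^{1/2}+u^{-1/2}$ to account for the sign. In types $B$ and $D$, the number $\sharp\PBP_G(\ckO,\wp)$ is then the coefficient of $u^{(p-q)/2}$ in $Z_\wp$. In types $C$ and $\wtC$ we set $u=1$, and it is $Z_\wp$ itself. So it suffices to show that $Z_\wp$ is independent of $\wp$.

Let $f(x)=\sum f_mx^m$ be the product of one factor for each symbol other than $\bullet$ allowed in $\imath$. The factor is $1+x$ for $c$ or $d$, $(1-ux)^{-1}$ for $r$, and $(1-x/u)^{-1}$ for $s$. Define $g(y)=\sum g_my^m$ in the same way from $\jmath$. Apply Cauchy's identity and Pieri's rule \cite[Chapter I]{Mac} to the transposed diagrams. They show that the weighted number of paintings is the coefficient of the product of Schur polynomials $s_{\imath^t}(x_1,\dots,x_k)\,s_{\jmath^t}(y_1,\dots,y_l)$ in
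\[
\prod_{i,j}(1-x_iy_j)^{-1}\prod_if(x_i)\prod_jg(y_j).
\]
This is the coefficient of $\prod x_i^{a_i}\prod y_j^{b_j}$ after multiplying by the two Vandermonde determinants.

If $l=k$, the Vandermonde determinants times the first product give Cauchy's determinant $\det((1-x_iy_j)^{-1})$. If $l=k+1$, they give the determinant with entries $y_j/(1-x_iy_j)$ for $i\leq k$ and a last row of ones. To see this, put $x_{k+1}=0$ in Cauchy's determinant and subtract the last row from the others. The coefficient we want is therefore $\det M$, where $M$ is the $l\times l$ matrix with
\[
M_{ij}=\sum_{m\geq0}f_{a_i-m}\,g_{b_j-m-(l-k)}\quad(i\leq k),\qquad M_{k+1,j}=g_{b_j}\quad(\text{if }l=k+1).
\]
We identify it in each type. In each case the $\star$-pairs become the pairs $(v_{2i},v_{2i+1})$ of Lemma \ref{lem:det}.

\medskip
\noindent{\bf The case $\star=D$.} Here $g=1$ and $f$ is the series \eqref{eq:h}. So $M_{ij}=h(a_i-b_j)$, and $Z_\wp=\mathsf D(z_1,\dots,z_N)$.

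\medskip
\noindent{\bf The case $\star=B$.} Here $f=1+x$, and $(1+y)g(y)$ is the series \eqref{eq:h}. Adding $f_{a_i+1}$ times the last row to row $i$ turns $M_{ij}$ into $g_{b_j-a_i-1}+g_{b_j-a_i}=h(b_j-a_i)$. Moreover $(u^{1/2}+u^{-1/2})g_b=h(b+\frac12)$. After transposing the matrix, we find $Z_\wp=\mathsf D(z_1,\dots,z_N,-\frac12)$.

\medskip
\noindent{\bf The case $\star=C$.} Here $g=(1-y)^{-1}$, and the partial sums of the $f_m$ are the $h(m)$. So $M_{ij}=h(a_i)-h(a_i-b_j)$, and the last row consists of ones. Use the last row to clear the terms $h(a_i)$, and then move it to the top. The signs cancel, and $Z_\wp$ is the determinant with a first row of ones followed by the rows $h(a_i-b_j)$. For large $v$ we have $h(v-b_j)=4(v-b_j)$. Hence $4Z_\wp$ is the slope of the affine function $v\mapsto\mathsf D(v,z_1,\dots,z_N)$.

\medskip
\noindent{\bf The case $\star=\wtC$.} Here $f=g$, with $f_0=1$ and $f_m=2$ for $m>0$. So
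\[
M_{ij}=4\min(a_i,b_j)+2-\delta_{a_i,b_j}=h(a_i+\tfrac12)-h(a_i-b_j).
\]
Put $b_{k+1}=-\frac12$, and consider the $(k+1)\times(k+1)$ determinant with a first row of ones followed by the rows $h(a_i-b_j)$. Subtracting its last column from the others shows that it equals $\det M$. As in type $C$, it follows that $4Z_\wp$ is the slope of $v\mapsto\mathsf D(v,z_1,\dots,z_N,-\frac12)$ for large $v$.

\medskip
In all four cases, Lemma \ref{lem:det} shows that $Z_\wp$ is independent of $\wp$. This proves Proposition \ref{prop:comb}, and with it Theorem \ref{thm:classical}. \qed

\begin{thebibliography}{BLPW}

\bibitem[BMSZ]{BMSZ} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, \emph{Special unipotent representations of real classical groups: counting and reduction}, arXiv:2205.05266.

\bibitem[BV83a]{BV83} D. Barbasch and D. A. Vogan, \emph{Primitive ideals and orbital integrals in complex exceptional groups}, J. Algebra 80 (1983), 350--382.

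\bibitem[BV83b]{BVW} D. Barbasch and D. A. Vogan, \emph{Weyl group representations and nilpotent orbits}, in: Representation Theory of Reductive Groups, Birkh\"auser, 1983, 21--33.

\bibitem[BV85]{BV85} D. Barbasch and D. A. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. 121 (1985), 41--110.

\bibitem[BG]{BG} J. N. Bernstein and S. I. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compos. Math. 41 (1980), 245--285.

\bibitem[BL]{BL} R. Bezrukavnikov and I. Losev, \emph{On dimension growth of modular irreducible representations of semisimple Lie algebras}, arXiv:1708.01385.

\bibitem[BK]{BK} W. Borho and H. Kraft, \emph{\"Uber die Gelfand-Kirillov-Dimension}, Math. Ann. 220 (1976), 1--24.

\bibitem[BLPW]{BLPW} T. Braden, A. Licata, N. Proudfoot and B. Webster, \emph{Quantizations of conical symplectic resolutions II: category $\mathcal O$ and symplectic duality}, arXiv:1407.0964.

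\bibitem[Cas]{Cas} L. G. Casian, \emph{Primitive ideals and representations}, J. Algebra 101 (1986), 497--515.

\bibitem[FJMN]{FJMN} T. Folz-Donahue, S. G. Jackson, T. Milev and A. G. No\"el, \emph{Sign signatures and characters of Weyl groups}, Adv. in Appl. Math. 130 (2021), Paper No. 102225.

\bibitem[GK]{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, 2002.

\bibitem[Gar]{Gar} D. Garfinkle, \emph{On the classification of primitive ideals for complex classical Lie algebras, III}, Compos. Math. 88 (1993), 187--234.

\bibitem[Ge]{Ge} M. Geck, \emph{On the Kazhdan--Lusztig order on cells and families}, Comment. Math. Helv. 87 (2012), 905--927.

\bibitem[H]{H} J. E. Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\mathscr O$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

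\bibitem[J80]{J80} A. Joseph, \emph{Goldie rank in the enveloping algebra of a semisimple Lie algebra, II}, J. Algebra 65 (1980), 284--306.

\bibitem[J85]{J85} A. Joseph, \emph{On the associated variety of a primitive ideal}, J. Algebra 93 (1985), 509--523.

\bibitem[LO]{LO} I. Losev and V. Ostrik, \emph{Classification of finite dimensional irreducible modules over $W$-algebras}, arXiv:1202.6097.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Characters of Reductive Groups over a Finite Field}, Ann. of Math. Stud. 107, Princeton Univ. Press, 1984.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[MM]{MM} V. Mazorchuk and V. Miemietz, \emph{Cell $2$-representations of finitary $2$-categories}, Compos. Math. 147 (2011), 1519--1545.

\bibitem[Mc]{Mc} W. M. McGovern, \emph{Cells of Harish-Chandra modules for real classical groups}, Amer. J. Math. 120 (1998), 211--228.

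\bibitem[Sch]{Sch} W. Schmid, \emph{Two character identities for semisimple Lie groups}, in: Lecture Notes in Math. 587, Springer, 1977, 196--225.

\bibitem[V81]{Vg} D. A. Vogan, \emph{Representations of Real Reductive Lie Groups}, Progr. Math. 15, Birkh\"auser, 1981.

\bibitem[V82]{V4} D. A. Vogan, \emph{Irreducible characters of semisimple Lie groups, IV}, Duke Math. J. 49 (1982), 943--1073.

\bibitem[Wa]{Wa} Q. Wang, \emph{Counting irreducible representations of general linear groups and unitary groups}, arXiv:2504.11403.

\bibitem[Yu]{Yu} S. Yu, \emph{Special unipotent representations and the coadjoint orbit method}, arXiv:2607.20144.

\bibitem[Zu]{Zu} G. Zuckerman, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie groups}, Ann. of Math. 106 (1977), 295--308.

\end{thebibliography}
\end{document}
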